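\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The positive curvature problem in Finsler geometry beyond $\delta$-homogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M. Xu and L. Zhang proved that a coset space with a positively curved $\delta$-homogeneous Finsler metric also has a positively curved normal homogeneous Riemannian metric. We extend their theorem to all geodesic orbit Finsler metrics, with a proof that uses no classification (Theorem \ref{main-1}). We then ask whether every positively curved homogeneous Finsler space carries a positively curved homogeneous Riemannian metric. The answer is negative. For each $n\geq3$, the unit tangent bundles of $S^n$ and $\mathbb{C}\mathrm{P}^n$ admit homogeneous Finsler metrics of positive flag curvature, arbitrarily close to a normal homogeneous Riemannian metric (Theorem \ref{main-2}). These spaces include $S^2\times S^3$ and $S^6\times S^7$.
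\end{abstract}

\section{Introduction}

A $G$-invariant Finsler metric on $G/H$ is called \emph{$G$-$\delta$-homogeneous} if any point can be moved to any other by an element of $G$ whose displacement is maximal at the first point \cite{BP,XZh}. It is called \emph{$G$-geodesic orbit} ($G$-g.o.) if each geodesic of constant speed is an orbit of a one-parameter subgroup of $G$ \cite{YD}. Normal homogeneous metrics are $\delta$-homogeneous, and $\delta$-homogeneous metrics are g.o. (see Section 3 of \cite{XZh}). The g.o.\ class is strictly larger. For example, it contains the Berger spheres with some negative curvature, whereas $\delta$-homogeneous metrics are non-negatively curved.

Xu and Zhang \cite[Theorem 1.2]{XZh} showed that $G/H$ admits a positively curved $G$-$\delta$-homogeneous Finsler metric iff it admits a positively curved $G$-normal homogeneous Riemannian metric. Their proof approximates the metric by normal homogeneous ones, and then appeals to the case by case analysis of Xu and Deng \cite{XD1}. Later, Xu \cite{Xu} proved compactness and the rank inequality for non-negatively curved g.o.\ spaces satisfying the (FP) condition. In even dimensions he reduced them to Wallach's list, leaving the three Wallach spaces undecided. Our first theorem classifies the coset spaces with positively curved g.o.\ metrics, in all dimensions.

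\begin{theorem}\label{main-1}
Let $G$ be a compact connected Lie group, $H$ a closed subgroup with $\dim G/H\geq2$, and $\g=\h+\m$ the orthogonal decomposition for an $\Ad(G)$-invariant inner product. The following are equivalent:
\begin{description}
\item{\rm (1)} $G/H$ admits a positively curved $G$-g.o.\ Finsler metric.
\item{\rm (2)} $G/H$ admits a positively curved $G$-$\delta$-homogeneous Finsler metric.
\item{\rm (3)} $G/H$ admits a positively curved $G$-normal homogeneous Riemannian metric.
\item{\rm (4)} $\m$ contains no linearly independent commuting pair.
\end{description}
\end{theorem}

By the work of Berger \cite{Be} and Wilking \cite{Wi1}, the simply connected manifolds which occur are therefore
\begin{description}
\item{\rm (1)} the compact rank one symmetric spaces, in their various homogeneous presentations;
\item{\rm (2)} $\mathrm{Sp}(2)/\mathrm{SU}(2)$, $\mathrm{SU}(5)/\mathrm{Sp}(2)S^1$ and $(\mathrm{SU}(3)\times\mathrm{SO}(3))/\mathrm{U}(2)$.
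\end{description}

If the g.o.\ assumption is dropped, the Wallach and Aloff--Wallach spaces must be added, even for Riemannian metrics. So the natural statement with no assumption on the metric is the following.

\begin{question}\label{question}
If $G/H$ admits an invariant Finsler metric of positive flag curvature, does it admit an invariant Riemannian metric of positive sectional curvature?
\end{question}

The underlying classification problem is posed in \cite{XD2,DX}. The answer to Question \ref{question} is positive in even dimensions \cite{XDHH}. It is also positive for reversible metrics, with five possible exceptions \cite{XD2,XZi}. The study of very standard metrics in \cite{XX} again leads to the Riemannian list. Our second theorem shows that the answer is negative in general.

\begin{theorem}\label{main-2}
For every $n\geq3$, the unit tangent bundles
$$T^1S^n=\mathrm{SO}(n+1)/\mathrm{SO}(n-1)\quad\mbox{and}\quad
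T^1\mathbb{C}\mathrm{P}^n=\mathrm{SU}(n+1)/\mathrm{S}(\mathrm{U}(1)I_2\times\mathrm{U}(n-1))$$
admit invariant Finsler metrics of positive flag curvature. These metrics can be chosen arbitrarily close to a normal homogeneous Riemannian metric, in the local $C^\infty$-topology on the slit tangent bundle.
\end{theorem}

None of these coset spaces admits a positively curved invariant metric which is Riemannian \cite{BB,WZ}, or even reversible \cite{XD2,XZi}. They give counterexamples in every odd dimension $\geq5$, among them $T^1S^3=S^2\times S^3$ and $T^1S^7=S^6\times S^7$. In \cite{XD3}, Xu and Deng constructed non-negatively curved Randers metrics satisfying the (FP) condition on $T^1S^n$, and their obstruction to positive curvature does not apply to this family. A positively curved Riemannian metric on $S^2\times S^3$, necessarily inhomogeneous, is the subject of the recent preprint \cite{GFL}.

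Both theorems come from computing flag curvature with Killing vector fields and the dual norm. For Theorem \ref{main-2}, we first deform a normal homogeneous metric by a Killing navigation of size $\delta$, as in \cite{XD3}. This does not change the curvature, but it makes the flat flags move under the geodesic flow, modulo $G$. We then add a perturbation of size $\delta^2$. At order $\delta^4$ the curvature of a flat flag is the sum of a square and a second derivative along this motion. We design the perturbation so that the second derivative is positive wherever the square vanishes.

\section{Preliminaries}

We refer to \cite{BCS} for the Chern connection, Jacobi fields and flag curvature. Throughout, $G$ is compact and connected, $\ip{\cdot}{\cdot}$ is an $\Ad(G)$-invariant inner product on $\g$ with norm $|\cdot|$, and $\g=\h+\m$ is orthogonal. Subscripts denote components, and $\m$ is identified with the tangent space at $o=eH$.

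\subsection{Homogeneous Finsler metric and dual norm}

A $G$-invariant Finsler metric $F$ on $G/H$ is equivalent to an $\Ad(H)$-invariant Minkowski norm on $\m$. It is therefore also equivalent to the \emph{dual norm}
$$N(\xi)=\max\{\ip{\xi}{y}\mid y\in\m,\ F(y)=1\},$$
which can be any $\Ad(H)$-invariant Minkowski norm on $\m$. For $\xi\neq0$, the gradient $y=\nabla N(\xi)$ is an $F$-unit vector, and all $F$-unit vectors arise in this way. The fundamental tensor satisfies $\ip{y}{\cdot}^F_y=\ip{\xi}{\cdot}/N(\xi)$. When $N(\xi)=1$ we call $\xi$ the \emph{covector} of $y$.

Put $\m_\xi=\m\cap\xi^\perp$ and $T_\xi=\Hess N(\xi)$. The operator $T_\xi$ kills $\xi$ and is positive definite on $\m_\xi$. We write $T_\xi^{-1}$ for its inverse on $\m_\xi$. The fundamental tensor at $y$ is inverse to $\Hess(N^2/2)=NT_\xi+y\otimes y$, so
\begin{eqnarray}
N(\xi)\ip{T_\xi\eta}{U}^F_y&=&\ip{\eta}{U}\qquad\mbox{for }\eta,U\in\m\mbox{ with }\ip{\eta}{y}=0,\label{dual-1}\\
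N(\xi)\ip{U}{U'}^F_y&=&\ip{T_\xi^{-1}U}{U'}\qquad\mbox{for }U,U'\in\m_\xi.\label{dual-2}
\end{eqnarray}

Any smooth $\Ad(H)$-invariant function $f$ on $\m\backslash\{0\}$ satisfies the first identity below. The second is its derivative in the direction $V\in\m$:
\begin{equation}\label{invariance}
[\xi,\nabla f(\xi)]_\h=0,\qquad [\xi,\Hess f(\xi)V]_\h=[\nabla f(\xi),V]_\h .
\end{equation}

\subsection{Killing vector fields and flag curvature}

The next two lemmas are versions of L. Huang's homogeneous flag curvature formula \cite{Hu}. We prove them in the form we need. For $V\in\g$, let $V^*$ be the corresponding Killing vector field on $G/H$.

\begin{lemma}\label{killing}
Let $c(t)=g(t)\cdot o$ be a unit speed geodesic with $g(0)=e$. Let $y=\dot c(0)$ have covector $\xi$, and let $D$ be the covariant derivative along $c$. Then the covector of $g(t)^{-1}_*\dot c(t)$ is $\Ad(g(t)^{-1})\xi$. For $V,W\in\g$, put $e_{V,W}(t)=\ip{V^*}{W^*}^F_{\dot c(t)}$. Then at $t=0$,
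\begin{eqnarray}
2\ip{DV^*}{W^*}^F_y&=&e_{V,W}'-\ip{\xi}{[V,W]},\label{first}\\
\ip{R^F_yV_\m}{V_\m}^F_y&=&\ip{DV^*}{DV^*}^F_y-\tfrac12e_{V,V}''.\label{second}
\end{eqnarray}
\end{lemma}

\begin{proof}
Put $p=\ip{\dot c}{\cdot}^F_{\dot c}$. The first assertion is Noether's theorem: $p(V^*)$ is constant along $c$ for each $V\in\g$. Since $V^*$ is a Jacobi field and $D$ is metric along $c$, we get (\ref{second}) and
$$e_{V,W}'=\ip{DV^*}{W^*}^F_{\dot c}+\ip{V^*}{DW^*}^F_{\dot c}.$$

Now vary $c$ by the flow of $V^*$, and let $\nabla$ be the Chern connection with reference vector $\dot c$. The flow transports $p$ as a covector, so the covariant derivative of $p$ in the direction of the variation is $U\mapsto-p(\nabla_UV^*)$. This derivative also equals $\ip{DV^*}{\cdot}^F_{\dot c}$, because $\nabla$ is torsion free and the Cartan tensor vanishes when one argument is $\dot c$. Hence
$$\ip{DV^*}{W^*}^F_y-\ip{V^*}{DW^*}^F_y=p([V^*,W^*])=-\ip{\xi}{[V,W]}.$$
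Adding the last two displays gives (\ref{first}).
\end{proof}

Let $\mathcal{M}$ be the manifold of triples $(\xi,V,W)$ with $\xi\in\m\backslash\{0\}$ and $V,W\in\g\cap\xi^\perp$. By (\ref{invariance}), each smooth $\Ad(H)$-invariant function $f$ on $\m\backslash\{0\}$ defines a vector field
$$\partial_f=\big([\xi,\nabla f(\xi)],\ [V,\nabla f(\xi)],\ [W,\nabla f(\xi)]\big)$$
on $\mathcal{M}$. It depends linearly on $f$, preserves $|\xi|$ and $\ip{V}{W}$, and is tangent to the diagonal $W=V$. Define
$$E(\xi,V,W)=\ip{T_\xi^{-1}V_\m}{W_\m}.$$
For $V\in\m_\xi$, define $\vartheta\in\m_\xi$ and $\kappa_N(\xi,V)$ by
\begin{eqnarray}
2\ip{\vartheta}{W}&=&(\partial_NE)(\xi,V,W)-\ip{[\xi,V]}{W}\qquad\mbox{for all }W\in\m_\xi,\label{theta}\\
\kappa_N(\xi,V)&=&\ip{T_\xi\vartheta}{\vartheta}-\tfrac12(\partial_N^2E)(\xi,V,V).\label{kappa}
\end{eqnarray}
Notice that $\kappa_N(\xi,V)$ depends only on a finite jet of $N$ at $\xi$, and does so continuously.

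\begin{lemma}\label{formula}
For $y=\nabla N(\xi)$ and $0\neq V\in\m_\xi$,
$$\kappa_N(\xi,V)=K^F(o,y,y\wedge V)\,E(\xi,V,V).$$
So $F$ is positively curved iff $\kappa_N(\xi,V)>0$ for all orthonormal pairs $\xi,V\in\m$.
\end{lemma}

\begin{proof}
Both sides are positively homogeneous of degree one in $\xi$, so we may assume $N(\xi)=1$. In Lemma \ref{killing}, choose the lift with $g^{-1}\dot g\in\m$. Then $g^{-1}\dot g=\nabla N(\Ad(g^{-1})\xi)$, so $\Ad(g(t)^{-1})(\xi,V,W)$ is an integral curve of $\partial_N$. By (\ref{dual-2}), $e_{V,W}$ is the value of $E$ along this curve. Since $\ip{V^*}{\dot c}^F_{\dot c}$ is constant, $DV^*(0)\in\m_\xi$. Thus (\ref{first}) says $DV^*(0)=T_\xi\vartheta$, and (\ref{second}) gives the formula.
\end{proof}

\subsection{Killing navigation}

Suppose $Z\in\m$ is fixed by $\Ad(H)$. Then $\mathrm{ad}\,Z$ preserves $\m$. We write $\partial_Z$ for the vector field of the function $\ip{Z}{\cdot}$; its flow is $\Ad(\exp(-tZ))$. We need the following special case of the Killing navigation theorem of Huang and Mo \cite{HM}.

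\begin{lemma}\label{navigation}
If $N$ is $\Ad(\exp\mathbb{R}Z)$-invariant and $N'=N+\delta\ip{Z}{\cdot}$ is a Minkowski norm, then $\kappa_{N'}=\kappa_N$.
\end{lemma}

\begin{proof}
The two norms have the same $T_\xi$ and the same $E$. Moreover $\partial_{N'}=\partial_N+\delta\partial_Z$, $\partial_ZE=0$ and $[\partial_Z,\partial_N]=0$. So (\ref{theta}) and (\ref{kappa}) are unchanged.
\end{proof}

\section{Positively curved geodesic orbit Finsler spaces}

Let $\fa\subset\m$ be a commutative plane and $\fl$ its centralizer in $\g$. We call $\xi\in\fa$ \emph{generic} if its centralizer is also $\fl$. This excludes only finitely many lines, the kernels of the nonzero weights of $\mathrm{ad}(\fa)$.

The following obstruction replaces the flat splitting subalgebras of \cite{XD1,XZh}. It is in the spirit of Wilking's obstruction for Riemannian metrics \cite[Lemma 1.1]{WZ}.

\begin{proposition}\label{obstruction}
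Let $F$ be $G$-g.o., let $\xi\in\fa$ be generic with $N(\xi)=1$, and put $y=\nabla N(\xi)$. Then there are $X,V\in\fl$ such that $X_\m=y$, $0\neq V_\m\in\m_\xi$, and
$$\ip{R^F_yV_\m}{V_\m}^F_y=-\tfrac34\ip{[V,X]_\m}{[V,X]_\m}^F_y\leq0.$$
\end{proposition}

\begin{proof}
For $\zeta\in\m\backslash\{0\}$, the geodesic from $o$ with velocity $\nabla N(\zeta)$ has the form $\exp(tX_\zeta)\cdot o$, where $(X_\zeta)_\m=\nabla N(\zeta)$. With $g(t)=\exp(tX_\zeta)$, the vector $g(t)^{-1}_*\dot c(t)$ is constant. So Lemma \ref{killing} gives $[X_\zeta,\zeta]=0$. In particular $X=X_\xi$ lies in $\fl$.

Choose $0\neq\eta\in\fa$ with $\ip{\eta}{y}=0$. It is independent of $\xi$, since $\ip{\xi}{y}=1$. For small $s$ the vector $\xi+s\eta$ is generic, so $\nabla N(\xi+s\eta)$ lies in the linear space $\mathrm{pr}_\m(\fl)$. Differentiating at $s=0$, we find $V\in\fl$ with $V_\m=T_\xi\eta\neq0$. By (\ref{dual-1}) and $[X,\eta]=0$,
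\begin{equation}\label{vanish}
\ip{V_\m}{[U,X]_\m}^F_y=\ip{\eta}{[U,X]}=0\qquad\mbox{for all }U\in\g.
\end{equation}

Apply Lemma \ref{killing} with $g(t)=\exp(tX)$, so that
$$e_{V,W}(t)=\ip{(e^{-t\,\mathrm{ad}X}V)_\m}{(e^{-t\,\mathrm{ad}X}W)_\m}^F_y.$$
By (\ref{vanish}),
$$e_{V,W}'(0)=\ip{[V,X]_\m}{W_\m}^F_y,\qquad \tfrac12e_{V,V}''(0)=\ip{[V,X]_\m}{[V,X]_\m}^F_y.$$
Since $[\xi,V]=0$, (\ref{first}) gives $DV^*(0)=\frac12[V,X]_\m$. The assertion now follows from (\ref{second}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-1}]
Proposition \ref{obstruction} gives (1)$\Rightarrow$(4). For the normal metric defined by $\ip{\cdot}{\cdot}$, an orthonormal pair $U,V\in\m$ has sectional curvature $\frac14|[U,V]_\m|^2+|[U,V]_\h|^2$. So (4)$\Rightarrow$(3). The implications (3)$\Rightarrow$(2)$\Rightarrow$(1) are the inclusions recalled in the introduction.
\end{proof}

As a by-product, we can decide the three spaces left open in \cite{Xu}. The (FP) condition asks that each tangent plane contain a pole with positive flag curvature.

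\begin{corollary}
If $G/H$ is $\mathrm{SU}(3)/T^2$, $\mathrm{Sp}(3)/\mathrm{Sp}(1)^3$ or $\mathrm{F}_4/\mathrm{Spin}(8)$, then no $G$-g.o.\ Finsler metric on it satisfies the (FP) condition.
\end{corollary}

\begin{proof}
In each case $\g$ contains an $\mathfrak{su}(3)$ whose diagonal Cartan subalgebra lies in $\h$ and whose root planes lie in $\m$. For $\mathrm{F}_4$ it is generated by short roots. The centralizer $\mathfrak{z}$ of this $\mathfrak{su}(3)$ is $0$, $\mathbb{R}$ or $\mathfrak{su}(3)$ respectively, and lies in $\h$. From the roots, the centralizer in $\g$ of a Cartan subalgebra $\fa$ of $\mathfrak{su}(3)$ is $\fl=\fa+\mathfrak{z}$.

Take $\fa\subset\m$ to consist of the circulant matrices in $\mathfrak{su}(3)$. Then $\mathrm{pr}_\m(\fl)=\fa$ and $[\fl,\fl]\subset\h$. By Proposition \ref{obstruction} and continuity, $y=\nabla N(\xi)\in\fa$ and $K^F(o,y,\fa)=0$ for all nonzero $\xi\in\fa$. These vectors $y$ are the gradients of the Minkowski norm $N|_\fa$, so they exhaust the directions of $\fa$.
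\end{proof}

\section{Perturbations of normal homogeneous metrics}

Let $Z\in\m$ be fixed by $\Ad(H)$. Let $f$ be a smooth $\Ad(H)$-invariant function on $\m\backslash\{0\}$, positively homogeneous of degree one. For an orthonormal pair $\xi,V\in\m$, put
$$A_f(\xi,V)=[\nabla f(\xi),V]_\h,\qquad
B_f(\xi,V)=\frac{d^2}{dt^2}\Big|_{t=0}\ip{\Hess f(\xi_t)V_t}{V_t},$$
where $(\xi_t,V_t)=\Ad(\exp tZ)(\xi,V)$.

The term $A_f$ has a Riemannian counterpart in the second variation of curvature computed by Schwachh\"ofer and Tapp \cite{ST}. The term $B_f$ is produced by the navigation.

\subsection{An expansion of the flag curvature}

\begin{lemma}\label{expansion}
For small $\delta>0$, let $\epsilon=\delta^2$ and $N(\xi)=|\xi|+\delta\ip{Z}{\xi}+\epsilon f(\xi)$. For an orthonormal pair $\xi,V\in\m$, put
$$w=[\xi,V],\qquad a=[\xi,\Hess f(\xi)V],\qquad r=|w|+\epsilon.$$
Then, uniformly in $(\xi,V)$,
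\begin{equation}\label{main-formula}
\kappa_N(\xi,V)=\tfrac14|w_\m-\epsilon a_\m|^2+|w_\h+\tfrac12\epsilon a_\h|^2
+\epsilon^2\left(\tfrac34|A_f|^2+\tfrac12B_f\right)+O(\delta r^2).
\end{equation}
\end{lemma}

\begin{proof}
For small $\delta$, $N$ is a Minkowski norm. We work on the part of $\mathcal{M}$ where $|\xi|=1$. There $\partial_N=\partial_0+\delta\partial_Z+\epsilon\partial_f$, with $\partial_0=(0,[V,\xi],[W,\xi])$. Write $S=\Hess f(\xi)$. On $\m_\xi$ we have $T_\xi=I+\epsilon S$. Hence
$$E=E_0-\epsilon E_1+\epsilon^2E_2,\qquad E_0=\ip{V_\m}{W_\m},\qquad E_1=\ip{SV_\m}{W_\m},$$
where $E_2$ is smooth in $(\epsilon,\xi,V,W)$. All derivatives below are evaluated at unit vectors $V,W\in\m_\xi$. By (\ref{invariance}), $a_\h=A_f$.

We begin with $E_0=\ip{V}{W}-\ip{V_\h}{W_\h}$. The first term is preserved by $\partial_N$, and $V_\h=W_\h=0$ at the point of evaluation. So $\partial_NE_0=0$. On the diagonal, using $[V,Z]\in\m$,
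\begin{equation}\label{E0}
\partial_N^2E_0=-2|[V,\nabla N]_\h|^2=-2|w_\h+\epsilon a_\h|^2.
\end{equation}

Next, $\partial_0E_1=\ip{a}{W}-\ip{Sw_\m}{W}$. Therefore $\partial_NE=-\epsilon\ip{a}{W}+O(\delta r)$. Both $w_\m$ and $a_\m$ lie in $\m_\xi$, so (\ref{theta}) gives $\vartheta=-\frac12(w_\m+\epsilon a_\m)+O(\delta r)$. Thus
\begin{equation}\label{DV}
\ip{T_\xi\vartheta}{\vartheta}=\tfrac14|w_\m+\epsilon a_\m|^2+O(\delta r^2).
\end{equation}

Finally we compute the second derivatives of $E_1$ and $E_2$ on the diagonal, regarding $w=[\xi,V]$ as a function of $(\xi,V)$. There $\partial_0=(0,-w)$, and the Jacobi identity gives
$$\partial_0w=[w,\xi],\qquad\partial_Zw=[w,Z],\qquad\partial_fw=[w,\nabla f].$$
So a product of two of these three vector fields, applied to a smooth function, is $O(|w|)$ whenever one of the two is $\partial_0$. Moreover,
$$\partial_0E_1=-2\ip{SV_\m}{w},\qquad\partial_0^2E_1=-2\ip{a}{w}+2\ip{Sw_\m}{w},\qquad\partial_Z^2E_1=B_f.$$
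It follows that
\begin{eqnarray*}
\partial_N^2E_1&=&-2\ip{a}{w}+\delta^2B_f+O(|w|^2+\delta|w|+\delta^3),\\
\partial_N^2E_2&=&O(|w|+\delta^2).
\end{eqnarray*}
Substituting these, (\ref{E0}) and (\ref{DV}) into (\ref{kappa}), we get
$$\kappa_N=\tfrac14|w_\m+\epsilon a_\m|^2+|w_\h+\epsilon a_\h|^2-\epsilon\ip{a}{w}+\tfrac12\epsilon^2B_f+O(\delta r^2).$$
Completing the squares gives (\ref{main-formula}).
\end{proof}

\subsection{A criterion for positive curvature}

\begin{proposition}\label{criterion}
Let $\mathcal{D}$ be a closed subset of the unit sphere of $\m$. Assume that $B_f(\xi,V)>0$ for every orthonormal commuting pair $\xi,V\in\m$ with $\xi\in\mathcal{D}$ and $A_f(\xi,V)=0$. Then there is $\mu>0$ such that, for all sufficiently small $\delta>0$, the norm
$$N(\xi)=|\xi|+\delta\ip{Z}{\xi}+\mu\delta^2f(\xi)$$
satisfies $\kappa_N(\xi,V)>0$ for all orthonormal pairs with $\xi\in\mathcal{D}$.
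\end{proposition}

\begin{proof}
The orthonormal commuting pairs with $\xi\in\mathcal{D}$ form a compact set. So for large $\mu$, the function $\frac34\mu^2|A_f|^2+\frac12\mu B_f$ is positive on it. Replacing $f$ by $\mu f$, we may assume $\mu=1$.

Suppose $\delta_j\to0$ and $\kappa_{N_j}(\xi_j,V_j)\leq0$, with $\xi_j\in\mathcal{D}$. For large $j$, (\ref{main-formula}) gives $0\geq\frac18|w_j|^2-C\epsilon_j^2$ with a constant $C$. Hence $r_j=O(\epsilon_j)$, and a subsequence of $(\xi_j,V_j)$ converges to a commuting pair. Drop the first two squares in (\ref{main-formula}) and divide by $\epsilon_j^2$. At the limit pair we get $\frac34|A_f|^2+\frac12B_f\leq0$, a contradiction.
\end{proof}

\section{The positive curvature problem for unit tangent bundles}

\subsection{A function on the disk}

We write the points of the closed unit disk as $(x_1,x_2)=\rho\nu$, where $\nu=(\cos\theta,\sin\theta)$ and $\rho=\cos2\beta\in[-1,1]$. A function on the disk is then also a function of $(\beta,\theta)$. Put
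$$L=\partial_\theta^2(\partial_\beta^2+1)=\partial_\theta^2\big(4(1-\rho^2)\partial_\rho^2-4\rho\partial_\rho+1\big).$$

\begin{lemma}\label{disk}
There is a smooth function $\varphi$ on $\mathbb{R}^2$ such that
\begin{description}
\item{\rm (1)} $\nabla\varphi\neq0$ on the closed unit disk;
\item{\rm (2)} $L\varphi>0$ at each $(\beta,\theta)$ with $\nabla\varphi(\rho\nu)\in\mathbb{R}\nu$.
\end{description}
\end{lemma}

\begin{proof}
Let $\varphi_0=x_1+\frac14x_1x_2$ and $\sigma=\partial_\theta\varphi_0=-x_2+\frac14(x_1^2-x_2^2)$. Then
$$\sigma=\rho\gamma,\qquad\gamma=-\sin\theta+\tfrac14\rho\cos2\theta,\qquad\sigma_\theta=-x_1(1+x_2).$$
With constants $\lambda,s>0$ to be chosen, define
$$\varphi_1=\varphi_0+\tfrac18(1-\rho^{10})\sigma^2,\qquad\varphi=\varphi_1+\lambda\sigma^4e^{-\sigma^2/s^2}.$$
These are smooth functions of $(x_1,x_2)$.

Let $\Gamma$ be the compact subset of the $(\beta,\theta)$-torus where $\gamma=0$. On $\Gamma$ we have $|\sin\theta|\leq\frac14$ and $\cos2\theta>0$, and
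$$\sigma=0,\qquad\sigma_\theta=-\rho\cos\theta\,(1+x_2),\qquad\sigma_\beta=-\tfrac12\rho\sin2\beta\cos2\theta.$$
So on $\Gamma$ the product $\sigma_\theta\sigma_\beta$ vanishes only when $\rho=0$ or $\rho=\pm1$. We claim that $L\varphi_1>0$ at these points.

If $\rho=0$, then $\sin\theta=0$. Since $\varphi_1=\rho\cos\theta+\frac18\rho^2(\sin2\theta+\sin^2\theta)+O(\rho^3)$, we get
$$L\varphi_1=\partial_\theta^2(\sin2\theta+\sin^2\theta)=2.$$
If $\rho=\pm1$, then $L=\partial_\theta^2(1-4\rho\partial_\rho)$. So on $\Gamma$,
$$L\varphi_1=\partial_\theta^2\left(-3x_1-\tfrac74x_1x_2+5\sigma^2\right)=3x_1+7x_1x_2+10\sigma_\theta^2
\geq-3-\tfrac74+10\cdot\tfrac{15}{16}\cdot\tfrac{9}{16}>0.$$
This proves the claim.

Because $\sigma$ vanishes on $\Gamma$, we have there
$$L\varphi=L\varphi_1+24\lambda\,\sigma_\theta^2\sigma_\beta^2,$$
independently of $s$. By the claim and compactness, we can fix $\lambda$ so large that $L\varphi>0$ on $\Gamma$.

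It remains to choose $s$. With $t=\sigma/s$,
$$\partial_\theta\varphi=\sigma Q,\qquad
Q=1+\sigma_\theta\left(\tfrac14(1-\rho^{10})+\lambda s^2(4t^2-2t^4)e^{-t^2}\right).$$
Since $|\sigma_\theta|\leq2$, we have $Q>0$ on the disk when $s$ is small. The component of $\nabla\varphi(\rho\nu)$ along $(-\sin\theta,\cos\theta)$ is $\gamma Q$; at $\rho=0$ this follows by continuity. So $\nabla\varphi(\rho\nu)\in\mathbb{R}\nu$ exactly on $\Gamma$, which proves (2). In particular $\nabla\varphi\neq0$ off $\Gamma$. On $\Gamma$ we have $\nabla\varphi=\nabla\varphi_0=(1+\frac14x_2,\frac14x_1)\neq0$. This proves (1).
\end{proof}

\subsection{Commuting pairs}

Let $n\geq3$ and $\mathbb{F}=\mathbb{R}$ or $\mathbb{C}$. Accordingly, let $G=\mathrm{SO}(n+1)$ or $\mathrm{SU}(n+1)$, with $\ip{X}{Y}=-\frac12\mathrm{Re}\,\mathrm{tr}(XY)$. We use blocks of sizes $2$ and $n-1$. The subgroup $H$ consists of the matrices $\mathrm{diag}(I_2,C)\in G$ in the real case, and $\mathrm{diag}(zI_2,C)\in G$ in the complex case.

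Let $G_0=\mathrm{SO}(2)$ or $\mathrm{SU}(2)$ be the upper left block, with Lie algebra $\m_0$. It commutes with $H$, and every nonzero element of $\m_0$ is an invertible $2\times2$ matrix. We have $\m=\m_0+\p$, where
$$\p=\left\{\begin{pmatrix}0&P\\-P^*&0\end{pmatrix}\ \Big|\ P\in\mathbb{F}^{2\times(n-1)}\right\}.$$
We identify an element of $\p$ with its block $P$, and write $\xi=\xi_0+\xi_\p$ for $\xi\in\m$. Take
$$Z=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\in\m_0.$$

The decomposition $\g=(\h+\m_0)+\p$ is that of a Grassmannian of rank two, whose maximal commutative subspaces in $\p$ are all conjugate under the isotropy group. So any orthonormal commuting pair in $\p$ has the form
\begin{equation}\label{normal-form}
\xi=\cos\beta\,u_1v_1^*+\sin\beta\,u_2v_2^*,\qquad
\pm V=-\sin\beta\,u_1v_1^*+\cos\beta\,u_2v_2^*,
\end{equation}
with orthonormal $u_1,u_2\in\mathbb{F}^2$ and orthonormal $v_1,v_2\in\mathbb{F}^{n-1}$.

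\begin{lemma}\label{pairs}
Let $\xi,V\in\m$ be linearly independent with $[\xi,V]=0$.
\begin{description}
\item{\rm (1)} If $[\xi_0,V_0]=0$, then $\xi,V\in\p$.
\item{\rm (2)} There is a constant $r_0>0$ such that, if $\xi,V$ are orthonormal and $|\xi_0|\leq r_0$, then $\xi,V\in\p$.
\end{description}
\end{lemma}

\begin{proof}
The $\p$-component of $[\xi,V]=0$ is the matrix equation
\begin{equation}\label{p-part}
\xi_0V_\p=V_0\xi_\p.
\end{equation}

(1) Commuting elements of $\m_0$ are linearly dependent. After changing the basis of the plane, we may assume $V_0=0$. Then $\xi_0V_\p=0$ with $V_\p\neq0$, so $\xi_0=0$.

(2) Otherwise there is a sequence of orthonormal commuting pairs with $\xi_0\to0$ and $(\xi_0,V_0)\neq0$. Pass to a subsequence along which the pairs converge, and $(\xi_0,V_0)/|(\xi_0,V_0)|$ converges to some $(Y,Y')\neq0$. By (1) the limit pair $(\xi,V)$ lies in $\p$, and by (\ref{p-part}) it satisfies $YV=Y'\xi$. Changing the signs of $V$ and $Y$ if necessary, we take the plus sign in (\ref{normal-form}). Then
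$$(\sin\beta\,Y+\cos\beta\,Y')u_1=0,\qquad(\cos\beta\,Y-\sin\beta\,Y')u_2=0.$$
The two matrices in parentheses are non-invertible elements of $\m_0$, so they vanish. Hence $Y=Y'=0$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{main-2}}

Define $q=(q_1,q_2,q_3):\m\to\mathbb{R}^3$ by
$$2\xi_\p\xi_\p^*-|\xi_\p|^2I_2=\begin{pmatrix}q_1&q_2+\sqrt{-1}q_3\\ q_2-\sqrt{-1}q_3&-q_1\end{pmatrix},$$
with $q_3=0$ in the real case. The map $q$ is $\Ad(H)$-invariant. The action of $\Ad(\exp tZ)$ rotates $(q_1,q_2)$ by the angle $2t$ and fixes $q_3$.

Let $\chi$ be a smooth function which equals $1$ near $0$ and vanishes on $[r_0^2/2,\infty)$. With $\varphi$ from Lemma \ref{disk}, set
$$f(\xi)=|\xi|\;\chi\!\left(\frac{|\xi_0|^2}{|\xi|^2}\right)\varphi\!\left(\frac{q_1(\xi)}{|\xi|^2},\frac{q_2(\xi)}{|\xi|^2}\right),\qquad
\mathcal{D}=\{\xi\in\m\mid|\xi|=1,\ |\xi_0|\leq r_0\}.$$

\medskip\noindent\emph{Step 1: $f$ satisfies the assumption of Proposition \ref{criterion}.}
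Let $\xi,V$ be an orthonormal commuting pair with $\xi\in\mathcal{D}$ and $A_f(\xi,V)=0$. By Lemma \ref{pairs} it has the form (\ref{normal-form}), and we may take the plus sign. Then $q(\xi)=\rho\nu$, where $\rho=\cos2\beta$ and $\nu$ is the unit vector corresponding to $u_1u_1^*-u_2u_2^*$.

For $z\in\mathbb{F}$, put $Y=zv_1v_2^*-\bar zv_2v_1^*$ in the lower right block. Then $Y\in\h$, and
$$[V,Y]=-z\sin\beta\,u_1v_2^*-\bar z\cos\beta\,u_2v_1^*$$
lies in $\p$ and is orthogonal to $\xi$. The derivative of $\xi_\p\xi_\p^*$ in this direction is
$$-(zu_1u_2^*+\bar zu_2u_1^*).$$
As $z$ varies, these are all the traceless Hermitian matrices over $\mathbb{F}$ which are orthogonal to $u_1u_1^*-u_2u_2^*$. On the other hand,
$$\ip{\nabla f(\xi)}{[V,Y]}=\ip{A_f(\xi,V)}{Y}=0.$$
Hence the vector $(\nabla\varphi(q_1,q_2),0)\in\mathbb{R}^3$ is a multiple of $\nu$. It is nonzero by Lemma \ref{disk}(1). So $\nu=(\cos\theta,\sin\theta,0)$ for some $\theta$, and Lemma \ref{disk}(2) gives $L\varphi>0$ at $(\beta,\theta)$.

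As $\beta$ varies in (\ref{normal-form}), $\partial_\beta\xi=V$ and $\partial_\beta^2\xi=-\xi$. By Euler's identity,
$$\ip{\Hess f(\xi)V}{V}=(\partial_\beta^2+1)\varphi.$$
Applying $\Ad(\exp tZ)$ preserves the form (\ref{normal-form}) and replaces $\theta$ by $\theta+2t$. Therefore $B_f(\xi,V)=4L\varphi>0$.

\medskip\noindent\emph{Step 2: the flags with $\xi\in\mathcal{D}$.}
Fix $\mu$ and a small $\delta>0$ as in Proposition \ref{criterion}. Consider
\begin{equation}\label{metric}
N(\xi)=\sqrt{|\xi|^2+\tau|\xi_0|^2}+\delta\ip{Z}{\xi}+\mu\delta^2f(\xi).
\end{equation}
For $\tau=0$, $\kappa_N$ is positive on the compact set of orthonormal pairs with $\xi\in\mathcal{D}$. So for all sufficiently small $\tau>0$, $N$ is a Minkowski norm and $\kappa_N$ is still positive there. Fix such a $\tau$.

\medskip\noindent\emph{Step 3: the remaining flags.}
Let $|\xi|=1$ and $|\xi_0|>r_0$. Then $f$ vanishes near $\xi$. The norm $N_\tau(\xi)=\sqrt{|\xi|^2+\tau|\xi_0|^2}$ is $\Ad(G_0)$-invariant, so Lemma \ref{navigation} gives $\kappa_N(\xi,\cdot)=\kappa_{N_\tau}(\xi,\cdot)$.

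The norm $N_\tau$ is dual to a Cheeger deformation \cite{Ch} of the normal metric. As in \cite{Wi1}, this deformation is itself normal homogeneous for a larger group. Indeed, let $G\times G_0$ act on $G/H$ by $(g,b)\cdot xH=gxb^{-1}H$, and give its Lie algebra the inner product $\ip{\cdot}{\cdot}\oplus\tau^{-1}\ip{\cdot}{\cdot}$. The orthogonal complement of the isotropy algebra consists of the vectors
$$\hat\eta=(\eta,-\tau\eta_0),\qquad\eta\in\m.$$
The vector $\hat\eta$ represents the tangent vector $\eta+\tau\eta_0$ and has length $N_\tau(\eta)$. So the corresponding normal metric has dual norm $N_\tau$, and $\nabla N_\tau(\xi)$ is represented by a multiple of $\hat\xi$.

This metric is non-negatively curved. The plane spanned by $\hat\xi$ and $\hat\eta$ is flat only if $[\xi,\eta]=0$ and $[\xi_0,\eta_0]=0$. By Lemma \ref{pairs}(1), that would force $\xi_0=0$. Hence $\kappa_N(\xi,V)>0$ for all nonzero $V\in\m_\xi$.

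\medskip
By Steps 2 and 3 and Lemma \ref{formula}, the invariant Finsler metric with dual norm (\ref{metric}) has positive flag curvature. Since $\delta$ and $\tau$ can be taken arbitrarily small, it can be made arbitrarily close to the normal homogeneous metric. This proves Theorem \ref{main-2}.\ \rule{0.5em}{0.5em}

\medskip
We close with three remarks.

First, $\mathrm{G}_2$ acts transitively on $T^1S^6$, with isotropy group the $\mathrm{SU}(2)$ of a long root. So this $\mathrm{G}_2/\mathrm{SU}(2)$, one of the five undecided spaces in \cite{XZi}, admits a positively curved invariant metric when irreversible metrics are allowed.

Second, our metric on $T^1S^n$ is $\mathrm{O}(n+1)$-invariant. So $T^1S^{n-1}$, the fixed point set of a reflection, is totally geodesic of codimension two. For $n=3$ we obtain a totally geodesic $\mathbb{R}\mathrm{P}^3$ in a positively curved $S^2\times S^3$. In Riemannian geometry, Wilking's connectedness theorem \cite{Wi2} would make such an inclusion $2$-connected. Thus that theorem fails for irreversible Finsler metrics. This agrees with the observation in \cite[Section 4.1]{DX} that the second variation argument with moving end points does not carry over to Finsler geometry.

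Third, we have not classified all positively curved homogeneous Finsler spaces. In particular, we do not know whether $T^1\mathbb{H}\mathrm{P}^n$ with $n\geq2$ is one of them. Question \ref{question} for reversible metrics also remains open.

\begin{thebibliography}{99}
\bibitem{BCS} D. Bao, S. S. Chern and Z. Shen, \emph{An Introduction to Riemann--Finsler Geometry}, Springer, 2000.
\bibitem{BB} L. B\'erard-Bergery, Les vari\'et\'es riemanniennes homog\`enes simplement connexes de dimension impaire \`a courbure strictement positive, J. Math. Pures Appl. 55 (1976).
\bibitem{BP} V. N. Berestovskii and C. Plaut, Homogeneous spaces of curvature bounded below, J. Geom. Anal. 9 (1999).
\bibitem{Be} M. Berger, Les vari\'et\'es riemanniennes homog\`enes normales simplement connexes \`a courbure strictement positive, Ann. Scuola Norm. Sup. Pisa 15 (1961).
\bibitem{Ch} J. Cheeger, Some examples of manifolds of nonnegative curvature, J. Differential Geom. 8 (1973).
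\bibitem{DX} S. Deng and M. Xu, Recent progress on homogeneous Finsler spaces with positive curvature, arXiv:1612.08372.
\bibitem{GFL} S. Guo, E. X. Fang and J. Lu, A metric with positive sectional curvature on $S^2\times S^3$, arXiv:2608.22133.
\bibitem{Hu} L. Huang, On the fundamental equations of homogeneous Finsler spaces, Differential Geom. Appl. 40 (2015).
\bibitem{HM} L. Huang and X. Mo, On the flag curvature of a class of Finsler metrics produced by the navigation problem, Pacific J. Math. 277 (2015).
\bibitem{ST} L. Schwachh\"ofer and K. Tapp, Homogeneous metrics with nonnegative curvature, J. Geom. Anal. 19 (2009).
\bibitem{Wi1} B. Wilking, The normal homogeneous space $(\mathrm{SU}(3)\times\mathrm{SO}(3))/\mathrm{U}^\bullet(2)$ has positive sectional curvature, Proc. Amer. Math. Soc. 127 (1999).
\bibitem{Wi2} B. Wilking, Torus actions on manifolds of positive sectional curvature, Acta Math. 191 (2003).
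\bibitem{WZ} B. Wilking and W. Ziller, Revisiting homogeneous spaces with positive curvature, J. Reine Angew. Math. 738 (2018).
\bibitem{Xu} M. Xu, Geodesic orbit Finsler space with $K\geq0$ and the (FP) condition, arXiv:1907.05985.
\bibitem{XD1} M. Xu and S. Deng, Normal homogeneous Finsler spaces, arXiv:1411.3053.
\bibitem{XD2} M. Xu and S. Deng, Towards the classification of odd dimensional homogeneous reversible Finsler spaces with positive flag curvature, arXiv:1504.03018.
\bibitem{XD3} M. Xu and S. Deng, Homogeneous Finsler spaces and the flag-wise positively curved condition, Forum Math. 30 (2018), 1521--1537.
\bibitem{XDHH} M. Xu, S. Deng, L. Huang and Z. Hu, Even dimensional homogeneous Finsler spaces with positive flag curvature, arXiv:1407.3582.
\bibitem{XZh} M. Xu and L. Zhang, $\delta$-homogeneity in Finsler geometry and the positive curvature problem, Osaka J. Math. 55 (2018), 177--194; arXiv:1611.00920.
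\bibitem{XZi} M. Xu and W. Ziller, Reversible homogeneous Finsler metrics with positive flag curvature, Forum Math. 29 (2017), 1213--1226.
\bibitem{XX} X. Xu and M. Xu, Very standard homogeneous Finsler manifolds with positive flag curvature, arXiv:2505.01991.
\bibitem{YD} Z. Yan and S. Deng, Finsler spaces whose geodesics are orbits, Differential Geom. Appl. 36 (2014).
\end{thebibliography}
\end{document}
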